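\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Logarithmic Local Search for Matroid $k$-Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
We prove that local search with swaps of logarithmic size approximates matroid $k$-parity, and hence the intersection of $k$ matroids, within a factor of $(k+1)/3+\eps$. The matroids are arbitrary and are accessed through an independence oracle. For three matroids, this lowers the ratio $3/2+\eps$ of Lee, Sviridenko and Vondr\'ak to $4/3+\eps$, at the price of quasi-polynomial running time. Known set packing examples show that swaps of sublogarithmic size cannot beat $k/2$, and that swaps of polylogarithmic size cannot beat $(k+1)/3$. The main ingredient is an extension to all matroids of the fact that a graph with $(1+\eps)$ times as many edges as vertices has a subgraph of logarithmic size with more edges than vertices.
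\end{abstract}

\section{Introduction}
\label{sec:intro}

Local search is one of the basic methods for packing problems: a solution is enlarged, for as long as possible, by trading a few of its members for a larger number of new ones. Its performance is well understood for $k$-set packing, where one looks for as many pairwise disjoint sets as possible in a family of sets of size at most $k$. Swaps of constant size give the ratio $k/2+\eps$~\cite{HS}. Swaps of logarithmic size do better: the bound $(k+2)/3$ of~\cite{Hall} was improved to $(k+1)/3+\eps$ in~\cite{CGM}. These two algorithms run in quasi-polynomial time, and the same ratios were later reached in polynomial time~\cite{SW,Cygan,FY}. The advantage of logarithmic swaps comes from a fact about graphs, a relative of the Moore bound: if the edges outnumber the vertices by a constant factor, then they also outnumber them in some subgraph of logarithmic size~\cite{BF}.

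It is natural to ask how much of this survives when disjointness is replaced by independence in a matroid. The resulting problem, matroid $k$-parity, contains both $k$-set packing and the intersection of $k$ matroids. Already for $k=2$, an exact solution needs exponentially many calls to an independence oracle~\cite{JK,Lov}. Lee, Sviridenko and Vondr\'ak~\cite{LSV} showed that swaps of constant size still give the ratio $k/2+\eps$. For the weighted problem and for hardness results, see~\cite{ST,LST}. The recent preprint~\cite{Settling} studies the approximability of the same problems, and we make no claim to improve on it for large $k$. Our interest is in a bound that holds for every $k$, above all for the small values. For three general matroids, we know of no published ratio below $3/2+\eps$, even in subexponential time.

The obstacle to carrying over the set packing analysis is that a part of a feasible swap need not be feasible. In a graph, one grows a large breadth-first search tree and keeps only a few of its branches. In a matroid, discarding the other branches can destroy the feasibility of those that were kept. For $k=2$, the analysis in~\cite{LSV} pays a constant factor for each layer of such a search, and so it uses swaps of size exponential in $1/\eps$. Swaps of size $\lceil 1/\eps\rceil$ were recently shown to suffice for $k=2$, for linear matroids by Hamada and Iwata~\cite{HI} and for all matroids in~\cite[Section~9]{Settling}.

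\medskip

In this paper, we extend the ratio $(k+1)/3+\eps$ to arbitrary matroids. We encode two solutions by a pair of disjoint bases, each partitioned into blocks, which play the roles of vertices and edges (Section~\ref{sec:linked}). We prove that the fact about graphs quoted above holds for every such system, with a bound of the same order (Section~\ref{sec:moore}). We deduce that a solution with no improving swap of size $O_{k,\eps}(\log r)$ is within a factor of $(k+1)/3+\eps$ of the optimum $r$. Together with known examples, this determines the ratio of local search with logarithmic swaps for every $k\ge3$ (Section~\ref{sec:ratio}). The proofs use nothing about matroids beyond minors and the extension of independent sets to bases.

The resulting algorithm is deterministic, but it is not polynomial: on $n$ sets it takes time $n^{O_{k,\eps}(\log r)}$. We do not know whether the same ratio can be reached in polynomial time for every $k$ in the oracle model.

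\section{Swaps and linked sets}
\label{sec:linked}

We first fix the terminology. An instance of {\it matroid $k$-parity} consists of a matroid $M$ and a family $\cE$ of $n$ pairwise disjoint nonempty subsets of its ground set, each of size at most $k$. A subfamily of $\cE$ is {\it feasible} if its union is independent, and the goal is to find a feasible subfamily of maximum size. A {\it swap} for a feasible family $\cA$ is a pair $(\cR,\cB)$ with $\cR\subseteq\cA$ and $\cB\subseteq\cE\setminus\cA$ such that $(\cA\setminus\cR)\cup\cB$ is feasible. Its {\it size} is $|\cB|$, and it is {\it improving} if $|\cB|>|\cR|$. Logarithms are to base $2$ unless indicated otherwise.

\begin{ex}[Intersection and packing]\label{ex:special}
Given $k$ matroids on a common ground set, let $M$ be their direct sum, and let each member of $\cE$ consist of the $k$ copies of one element. The feasible families then correspond to the common independent sets. Given an instance of $k$-set packing, give each set a private copy of each of its points, and let $M$ allow at most one copy of every point. The feasible families then correspond to the packings.
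\end{ex}

\subsection{Basis pairs}

A {\it basis pair} is a matroid $N$ together with an ordered partition of its ground set $J$ into two bases $X$ and $Y$, called the {\it sides}. A set $Z\subseteq J$ is {\it linked} if $X\triangle Z$ is a basis. Thus $\emptyset$ and $J$ are linked, and every linked set has equally many elements on the two sides. Since $X\triangle(J\setminus Z)=Y\triangle Z$, interchanging the sides replaces the linked sets by their complements. This is the language of bimatroids and linking systems~\cite{Kung,Schrijver}.

Let $Z\subseteq W$ be linked. Contract $(X\setminus W)\cup(Y\cap Z)$ in $N$, and restrict the result to $W\setminus Z$. Both $X\cap(W\setminus Z)$ and $Y\cap(W\setminus Z)$ are bases of this minor, so we obtain a basis pair on $W\setminus Z$. We call it the {\it interval} $[Z,W]$. A set $U\subseteq W\setminus Z$ is linked in $[Z,W]$ if and only if $Z\cup U$ is linked in the original basis pair.

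\begin{ex}[Matrices]
If $N$ is represented by a matrix $(I\mid A)$ whose identity part corresponds to $X$, then $X$ and $Y$ index the rows and the columns of $A$. Linked sets correspond to nonsingular submatrices of $A$, and the interval $[Z,J]$ corresponds to a Schur complement.
\end{ex}

\begin{ex}[The complete graph on four nodes]
In general, there is no bijection $\pi\colon X\to Y$ for which all the sets $U\cup\pi(U)$, $U\subseteq X$, are linked. Take the spanning trees $X=\{12,23,34\}$ and $Y=\{13,14,24\}$ of $K_4$. If both $\{x,\pi(x)\}$ and its complement are to be linked, then $\pi(12)$ and $\pi(34)$ must both be $14$.
\end{ex}

All our arguments rest on the following form of the exchange axiom.

\begin{lem}\label{lem:exchange}
Let $Z\subseteq W$ be linked, and let $H\subseteq W\setminus Z$ lie on one side. Then there are sets $K,K'\subseteq W\setminus Z$ on the other side, both of size $|H|$, such that $Z\cup H\cup K$ and $W\setminus(H\cup K')$ are linked.
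\end{lem}
\begin{proof}
By passing to $[Z,W]$, we may assume that $Z=\emptyset$ and $W=J$. If $H\subseteq X$, extend $X\setminus H$ to a basis by a set $K\subseteq Y$. If $H\subseteq Y$, extend $H$ to a basis by elements of $X$, and let $K$ consist of the elements of $X$ that were not used. To get $K'$, interchange the sides.
\end{proof}

\subsection{Block systems}

A {\it block system} is a basis pair in which $X$ is partitioned into nonempty sets called {\it vertices}, and $Y$ is partitioned into nonempty sets called {\it edges}. Vertices and edges together are the {\it blocks}. For $Z\subseteq J$, let $e(Z)$ be the number of edges contained in $Z$, and let $v(Z)$ be the number of vertices that meet $Z$. The {\it gain} of $Z$ is $\gamma(Z)=e(Z)-v(Z)$. For a linked set $Z$, we put
\[
d(Z)=\min\{e(W)-e(Z)\colon W\supseteq Z \text{ is linked and } \gamma(W)>\gamma(Z)\},
\]
where the minimum of the empty set is $\infty$.

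\begin{ex}[Graphs]\label{ex:graphs}
Given a graph without isolated vertices, let $X$ and $Y$ be two copies of its set of half-edges, and let $N$ allow one copy of each half-edge. Group $X$ by the vertices and $Y$ by the edges of the graph. Then $d(\emptyset)$ is the least number of edges in a subgraph that has more edges than vertices.
\end{ex}

The next lemma explains the relevance of $d(\emptyset)$ to local search.

\begin{lem}\label{lem:encode}
Let $\cA$ and $\cO$ be feasible families, and suppose that no member of $\cO\setminus\cA$ can be added to $\cA$. Then there is a block system with exactly $|\cO\setminus\cA|$ edges, at most $|\cA\setminus\cO|$ vertices and all blocks of size at most $k$, such that every linked set $Z$ yields a swap $(\cR,\cB)$ for $\cA$ with $\cB\subseteq\cO$, $|\cB|=e(Z)$ and $|\cR|=v(Z)$.
\end{lem}
\begin{proof}
Let $I$, $X_0$ and $Y_0$ be the unions of $\cA\cap\cO$, $\cA\setminus\cO$ and $\cO\setminus\cA$, respectively. Both $X_0$ and $Y_0$ are independent in $N_0=(M/I)|(X_0\cup Y_0)$. Choose $Y_1\subseteq Y_0$ and $X_1\subseteq X_0$ so that $X_0\cup Y_1$ and $Y_0\cup X_1$ are bases of $N_0$. Then $X=X_0\setminus X_1$ and $Y=Y_0\setminus Y_1$ are bases of $N=N_0/(X_1\cup Y_1)$. Let the vertices be the nonempty traces of the members of $\cA\setminus\cO$ on $X$, and let the edges be the traces of the members of $\cO\setminus\cA$ on $Y$. The latter are nonempty, because a member contained in $Y_1$ could be added to $\cA$.

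Given a linked set $Z$, let $\cR$ correspond to the vertices meeting $Z$, and let $\cB$ correspond to the edges contained in $Z$. The union of $(\cA\setminus\cR)\cup\cB$ is a subset of $(X\triangle Z)\cup X_1\cup Y_1\cup I$, which is independent in $M$.
\end{proof}

\section{A Moore bound for matroids}
\label{sec:moore}

Our aim in this section is to find a small set of positive gain in a block system whose edges have two elements. For the systems of Example~\ref{ex:graphs}, the statement is the lemma of Berman and F\"urer~\cite{BF}, up to the value of the constant.

\begin{thm}\label{thm:moore}
Let $0<\eps\le1$. If every edge of a block system has size $2$ and $e(J)>(1+\eps)v(J)$, then
\[
d(\emptyset)\le \frac{300}{\eps}\log\bigl(2e(J)\bigr).
\]
\end{thm}

The proof has three parts. In Section~\ref{sec:paths}, we show that an element from which only long paths start allows us to delete many blocks. In Section~\ref{sec:steps}, we define the steps of a breadth-first search, and show that undoing a step, however large, costs at most two edges. In Section~\ref{sec:growth}, we use the first result to prove that the search grows exponentially in a minimal dense system, and the second to extract a small set from it.

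\subsection{Paths between terminals}
\label{sec:paths}

Throughout this subsection, the ground set $J$ of a basis pair is partitioned into two-element sets, called {\it pairs}, and single elements, called {\it terminals}. The number of terminals is even, and we denote it by $2g$. A {\it path} is a linked set that consists of exactly two terminals and any number of pairs. Its {\it length} is the number of its pairs.

\begin{lem}\label{lem:prune}
Let a linked set $Z$ be the disjoint union of some pairs and a set $D$, and let $u\in D$. Then there are an element $w\in D\setminus\{u\}$ and a linked set consisting of $D\setminus\{u,w\}$ and some of these pairs.
\end{lem}
\begin{proof}
We use induction on the number of pairs. By Lemma~\ref{lem:exchange}, there is an element $z\in Z\setminus\{u\}$ such that $Z\setminus\{u,z\}$ is linked. If $z\in D$, we are done. Otherwise $z$ lies in a pair $\{z,z'\}$, and we apply the induction hypothesis to $Z\setminus\{u,z\}$, the set $(D\setminus\{u\})\cup\{z'\}$ and its element $z'$.
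\end{proof}

We record two consequences. Every terminal $t$ lies on a path: interchange the sides, apply the lemma with $Z=J$ and $u=t$, and take the complement. If $g\ge2$, then some path avoids $t$: apply the lemma with $Z=J$ and $u=t$, and keep applying it until two terminals remain.

In a graph, the $2g$ terminals would be joined by $g$ disjoint paths. The next lemma gives the averaging bound that would follow from this. For unit costs it is essentially the bound on the size of augmentations in~\cite[Section~9]{Settling} and, for linear matroids, in~\cite{HI}. We need costs on the terminals as well, so we give a direct proof. The cost of a union of pairs and terminals is the sum of their costs.

\begin{lem}\label{lem:average}
Let $g\ge1$, and let $c$ assign a nonnegative cost to each pair and a real cost to each terminal. Then some path $P$ satisfies $c(P)\le c(J)/g$.
\end{lem}
\begin{proof}
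We use induction on $|J|$. If $g=1$, take $P=J$. Otherwise let $t$ be a terminal of minimum cost, and choose $u\ne t$ so that $\{t,u\}$ is linked.

Suppose first that $u$ is a terminal. If $c(t)+c(u)\le c(J)/g$, take $P=\{t,u\}$. If not, then the interval $[\{t,u\},J]$ has $2(g-1)$ terminals and total cost less than $(g-1)c(J)/g$. Hence it has a path $Q$ with $c(Q)\le c(J)/g$.

Suppose next that $u$ lies in a pair $\{u,u'\}$. In the interval $[\{t,u\},J]$, declare $u'$ to be a terminal of cost $c(t)+c(\{u,u'\})$. The number of terminals and the total cost are unchanged, so the interval again has a path $Q$ with $c(Q)\le c(J)/g$. If $u'\in Q$, then $Q\cup\{t,u\}$ is a path of the same cost in the original basis pair, and we are done.

In the cases that remain, $Q$ consists of original pairs and two original terminals $a$ and $b$, and $Q\cup\{t,u\}$ is linked. Apply Lemma~\ref{lem:prune} to this set, with $D=\{a,b,t,u\}$ and the element $u$. We obtain a path $P$ whose pairs belong to $Q$ and whose terminals are two of $a$, $b$ and $t$. Pairs have nonnegative costs and $c(t)\le\min\{c(a),c(b)\}$, so $c(P)\le c(Q)$.
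\end{proof}

Now we compare the paths that can be added to $\emptyset$ with the sets that can be removed from $J$. The statement resembles the exchange axiom of valuated $\Delta$-matroids~\cite{DW}, but it needs no representation. The proof adapts the observation of Hopcroft and Karp~\cite{HK} that augmenting along a shortest path creates no shorter ones.

\begin{lem}\label{lem:delete}
Let $t$ be a terminal, and suppose that every path containing $t$ has length at least $\ell$. Then there is a linked set whose complement consists of $t$, one more terminal and at least $\ell$ pairs.
\end{lem}
\begin{proof}
We use induction on $g$. If $g=1$, then $J$ is a path containing $t$, and the empty set has the required property.

Let $g\ge2$. Let $Q$ be a shortest path avoiding $t$, and let $q$ be its length. Consider any path $P$ of the interval $[Q,J]$ that contains $t$, and let $p$ be its length. The linked set $Q\cup P$ consists of four terminals and $p+q$ pairs. In the interval $[\emptyset,Q\cup P]$, give cost $1$ to every pair, cost $q-\ell$ to $t$, and cost $0$ to the other terminals. Every path of this interval is a path of the original basis pair, so its cost is at least $q$, whether it contains $t$ or not. Lemma~\ref{lem:average} gives
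\[
q\le\frac{(p+q)+(q-\ell)}{2},
\]
that is, $p\ge\ell$. Hence the induction hypothesis applies to $[Q,J]$. Adding $Q$ to the linked set that it provides completes the proof.
\end{proof}

\subsection{Undoing a step}
\label{sec:steps}

We return to block systems, and for later use we allow edges of any size. Let $Z$ be linked. An element of $X\setminus Z$ is {\it open} if its vertex meets $Z$. An element of $Y\setminus Z$ is {\it open} if it is the only element of its edge outside $Z$. A {\it step} leads from $Z$ to a linked set $Z'=Z\cup H\cup K$, where $H$ is a nonempty set of open elements on one side, and $K\subseteq J\setminus Z$ lies on the other side. Necessarily $|K|=|H|$. We speak of an {\it $X$-step} or a {\it $Y$-step} according to the side of $H$.

Searching in such layers and then working backwards is also the strategy of~\cite{LSV}. The point of the next lemma is that for edges of size $2$, the loss in each layer is additive.

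\begin{lem}\label{lem:step}
Suppose that all edges have size at most $k$, where $k\ge2$, and that a step leads from $Z$ to $Z'$. Then $\gamma(Z')\ge\gamma(Z)$. If the inequality is strict, then $d(Z)\le2$. If equality holds, then $d(Z)\le d(Z')$ for an $X$-step, and $d(Z)\le(k-1)d(Z')+2$ for a $Y$-step.
\end{lem}
\begin{proof}
We begin by describing an inclusionwise minimal linked set $W\supseteq Z$ with $\gamma(W)>\gamma(Z)$. Let $\cB$ be the set of edges contained in $W$ but not in $Z$, and let $\cR$ be the set of vertices meeting $W$ but not $Z$. By Lemma~\ref{lem:exchange}, any element of $W\setminus Z$ can be removed from $W$ together with some element of $W\setminus Z$ on the other side, so that the result is linked. Removing an element of $X$ does not decrease the gain, and removing an element of $Y$ decreases it by at most $1$. Minimality therefore implies the following.
\begin{itemize}
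\item We have $|\cB|=|\cR|+1$, since otherwise we could remove any element.
\item Every element of $Y\cap(W\setminus Z)$ lies in an edge of $\cB$, since removing any other element of this set would not affect the gain.
\item Every vertex of $\cR$ has at least two elements in $W$, since removing its only element would increase the gain by $1$.
\end{itemize}
The set $W\setminus Z$ has equally many elements on the two sides, and hence
\begin{equation}\label{eq:euler}
\sum_{B\in\cB}|B\setminus Z|\ \ge\ 2|\cR|\ =\ 2|\cB|-2.
\end{equation}

In an $X$-step, $v(Z')=v(Z)$, so the gain does not decrease. If it increases, choose $W\subseteq Z'$ as above. Then $\cR=\emptyset$, and so $d(Z)=1$. If the gain is unchanged, then $e(Z')=e(Z)$, and $d(Z)\le d(Z')$ follows from the definition.

A $Y$-step completes exactly $|H|$ edges and meets at most $|K|=|H|$ new vertices, so again the gain does not decrease. If it increases, put $W'=Z'$ and $\delta=0$. If it is unchanged, we may assume that $\delta=d(Z')$ is finite, and we let $W'\supseteq Z'$ attain it. In both cases $\gamma(W')>\gamma(Z)$ and $e(W')-e(Z')=\delta$. Choose $W\subseteq W'$ as above. An edge with at least two elements outside $Z$ is not contained in $Z'$, so $\cB$ has at most $\delta$ such edges. By~\eqref{eq:euler}, it has at most $(k-2)\delta+2$ edges with exactly one element outside $Z$. Thus $d(Z)\le|\cB|\le(k-1)\delta+2$.
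\end{proof}

\subsection{Growth in critical systems}
\label{sec:growth}

Fix $0<\eps\le1$. A set $Z$ is {\it dense} if $e(Z)>(1+\eps)v(Z)$. A block system is {\it critical} if all its edges have size $2$, all its vertices have size at least $2$, and $J$ is its only dense linked set. A vertex of size at least $3$ is a {\it hub}. In a critical system, an element outside $Z$ is open exactly when its block meets $Z$.

\begin{lem}\label{lem:short}
Let $Z$ be a linked set in a critical system. In the interval $[Z,J]$, let the pairs be the blocks of size $2$ that are disjoint from $Z$, and let all other elements be terminals. Then every terminal lies on a path of length at most $3/\eps$.
\end{lem}
\begin{proof}
Let $\ell$ be the length of a shortest path containing the given terminal. Applying Lemma~\ref{lem:delete} to $[Z,J]$, we get a linked set $Z^*\supseteq Z$ whose complement consists of two terminals and at least $\ell$ pairs. Suppose that $a$ of these pairs are vertices, $b$ of them are edges, and $j$ of the two terminals lie in $Y$. Comparing the two sides gives $2a+2-j=2b+j$, that is, $b+j=a+1$. Therefore $e(Z^*)\ge e(J)-a-1$ and $v(Z^*)\le v(J)-a$, and so
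\[
e(Z^*)-(1+\eps)v(Z^*)\ \ge\ e(J)-(1+\eps)v(J)+\eps a-1\ >\ \eps a-1.
\]
Since $Z^*\ne J$, it is not dense, and hence $a<1/\eps$. It follows that $\ell\le a+b\le2a+1\le3/\eps$.
\end{proof}

These paths are found one after the other, while Lemma~\ref{lem:step} calls for a small number of large steps. We therefore use the paths only to mark out a region, inside which all open elements advance together.

\begin{lem}\label{lem:growth}
Let $Z$ be a linked set with $t\ge1$ open elements in a critical system. Then some sequence of at most $15/\eps$ steps from $Z$ either increases the gain or leads to a set with at least $3t/2$ open elements.
\end{lem}
\begin{proof}
Start with $W=Z$. While some open element of $Z$ lies outside $W$, it is a terminal of $[W,J]$, and we add to $W$ a path through it given by Lemma~\ref{lem:short}. We end with a linked set $W$ that contains all open elements of $Z$. Every block of size $2$ that is disjoint from $Z$ is either contained in $W$ or disjoint from it, and at most $3t/\eps$ of these blocks are contained in $W$.

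Now we take steps from $Z$ inside $W$. If $Z'$ is the current set, consider its open elements that lie in $W$, and let $H$ consist of those on a side that has at least half of them. Choose $K\subseteq W\setminus Z'$ by Lemma~\ref{lem:exchange}. Let $h$ denote the number of hubs that meet the current set but not $Z$. We stop as soon as the gain increases or $h\ge t/2$.

Consider a step that leaves the gain unchanged. If it is a $Y$-step, it meets $|K|$ new vertices, and if it is an $X$-step, it completes no edge. In both cases, the elements of $K$ lie in distinct blocks disjoint from $Z'$. The step uses up $|H|=|K|$ open elements. An element of $K$ in a block of size $2$ creates one open element, which lies in $W$, and an element of $K$ in a hub creates at least two. So as long as the gain is unchanged, the current set has at least $t+h$ open elements, and at least $t-h$ of them lie in $W$.

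In particular, each step that we take has $|K|>t/4$. If we have not stopped after $s$ steps, then counting the blocks entered so far gives $st/4\le3t/\eps+t/2$. Hence we stop after at most $12/\eps+3\le15/\eps$ steps. If the gain has not increased, the last set has at least $t+h\ge3t/2$ open elements.
\end{proof}

Iterating the lemma gives a bound on $d$.

\begin{cor}\label{cor:open}
If a linked set $Z$ in a critical system has an open element, then $d(Z)\le(150/\eps)\log(2e(J))$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:growth} repeatedly. There are never more than $|J|=4e(J)$ open elements, so the gain increases within $1+\log_{3/2}(4e(J))\le5\log(2e(J))$ applications. This takes at most $(75/\eps)\log(2e(J))$ steps. Starting from the first step that increases the gain, go backwards and apply Lemma~\ref{lem:step} with $k=2$. Each step contributes at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
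Let $F$ be an inclusionwise minimal dense linked set. No block has exactly one element in $F$. Indeed, by Lemma~\ref{lem:exchange} we could remove such an element together with one on the other side. For an edge, this leaves $e$ unchanged and does not increase $v$. For a vertex, it decreases $v$ by $1$ and $e$ by at most $1$. In both cases, the set would remain dense. Hence the interval $[\emptyset,F]$, with the nonempty traces of the blocks, is a critical system, and it assigns the same values of $e$ and $v$ to the subsets of $F$. We may thus assume that the system itself is critical.

Since $|X|=2e(J)>2v(J)$, there is a hub. Take an element $x$ of a hub and a linked set $Z_0=\{x,y\}$. Then $e(Z_0)=0$, $\gamma(Z_0)=-1$, and $Z_0$ has an open element. Put $L=(150/\eps)\log(2e(J))$. By Corollary~\ref{cor:open}, there is a linked set $Z_1\supseteq Z_0$ with $\gamma(Z_1)\ge0$ and $e(Z_1)\le L$. If $\gamma(Z_1)>0$, we are done.

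If $\gamma(Z_1)=0$, then $Z_1$ has an open element. Otherwise it would be a union of blocks, one of them a hub, and we would have $2e(Z_1)=|Z_1\cap X|>2v(Z_1)$. A second application of Corollary~\ref{cor:open} gives a linked set of positive gain that contains at most $2L$ edges.
\end{proof}

\section{The ratio of local search}
\label{sec:ratio}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $k\ge3$ and $0<\eps\le1$. Let $\cA$ and $\cO$ be feasible families in an instance of matroid $k$-parity, and suppose that
\[
|\cO|>\Bigl(\frac{k+1}{3}+\eps\Bigr)|\cA|.
\]
Then $\cA$ has an improving swap $(\cR,\cB)$ with $\cB\subseteq\cO$ and $|\cB|\le 300\,\eps^{-1}k^{\lceil1/\eps\rceil}\log(2|\cO|)$.
\end{thm}

The deduction from Theorem~\ref{thm:moore} follows the set packing analysis of~\cite{CGM,Cygan}. A bounded number of rounds removes most edges of size $1$, and a count then shows that many edges have size $2$.

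\begin{proof}
If a member of $\cO\setminus\cA$ can be added to $\cA$, there is nothing to prove. Otherwise take the block system of Lemma~\ref{lem:encode}, and put $m=e(J)$ and $a=v(J)$. Subtracting $|\cA\cap\cO|$ from both $|\cO|$ and $|\cA|$ preserves the assumed inequality, so
\begin{equation}\label{eq:ratio}
3m>(k+1+3\eps)a.
\end{equation}
In particular $m\ge1$, and hence $a\ge1$. Put $D=(300/\eps)\log(2m)$. It suffices to prove that $d(\emptyset)\le k^{\lceil1/\eps\rceil}D$.

Start with $Z=\emptyset$. While $Z$ has more than $\eps a$ open elements in $Y$, perform the following round, using Lemma~\ref{lem:exchange}. First take a $Y$-step with all open elements of $Y$, and then take an $X$-step with all open elements of $X$, if there are any. After each round, $Z\cap X$ is a union of vertices. We stop at once if a step increases the gain. As long as the gain is $0$, we have $e(Z)=v(Z)\le a$, and every round increases $e(Z)$ by more than $\eps a$. So fewer than $1/\eps$ rounds end with gain $0$, and at most $\lceil1/\eps\rceil$ rounds are started.

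We claim that the last set $Z$ of gain $0$ in this process satisfies $d(Z)\le D$. If the process was stopped by an increase in the gain, then $d(Z)\le2$ by Lemma~\ref{lem:step}. Otherwise put $q=e(Z)=v(Z)$, and let $m_i$ be the number of edges with exactly $i$ elements outside $Z$. Then $m_1\le\eps a$, and
\[
3(m-q)-2m_1-m_2\ \le\ |Y\setminus Z|\ =\ |X\setminus Z|\ \le\ k(a-q).
\]
Together with~\eqref{eq:ratio}, this gives
\[
m_2\ \ge\ 3m-ka+(k-3)q-2\eps a\ >\ (1+\eps)a.
\]
Let $H$ be the set of the $2m_2$ elements of these $m_2$ edges that lie outside $Z$. By Lemma~\ref{lem:exchange}, there is a set $K\subseteq X\setminus Z$ such that $W=Z\cup H\cup K$ is linked. The interval $[Z,W]$, with the nonempty traces of the blocks, is a block system with $m_2$ edges, all of size $2$, and at most $a$ vertices. These vertices come from vertices disjoint from $Z$. Thus a set $U$ of this system contains $e(Z\cup U)-e(Z)$ of its edges and meets $v(Z\cup U)-v(Z)$ of its vertices. Theorem~\ref{thm:moore} now gives $d(Z)\le D$, as claimed.

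Finally, go back from $Z$ to $\emptyset$ using Lemma~\ref{lem:step}. An $X$-step preserves an upper bound $D'\ge2$ on $d$, and a $Y$-step turns it into $(k-1)D'+2\le kD'$. Since there are at most $\lceil1/\eps\rceil$ steps of the second kind, the theorem follows.
\end{proof}

\begin{cor}\label{cor:algorithm}
For every $k\ge3$ and $0<\eps\le1$, there is a deterministic $((k+1)/3+\eps)$-approximation algorithm for matroid $k$-parity, and for the intersection of $k$ matroids, in the independence oracle model. On an instance with $n\ge2$ sets and optimum $r\ge1$, its running time is $n^{O_{k,\eps}(\log 2r)}$.
\end{cor}
\begin{proof}
By Example~\ref{ex:special}, it suffices to treat matroid $k$-parity. Compute a maximal feasible family $\cA_0$. Applying Lemma~\ref{lem:encode} to $\cA_0$ and an optimal family $\cO$, we get $|\cO\setminus\cA_0|\le|Y|=|X|\le k|\cA_0\setminus\cO|$, so $r\le k|\cA_0|\le kr$. Put $s=300\,\eps^{-1}k^{\lceil1/\eps\rceil}\log(2k|\cA_0|)$. Starting from $\cA_0$, apply improving swaps of size at most $s$ until none exists. There are at most $r$ improvements, and each search tests at most $(n+1)^{2s}$ candidates. By Theorem~\ref{thm:main}, the final family $\cA$ satisfies $r\le((k+1)/3+\eps)|\cA|$.
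\end{proof}

Theorem~\ref{thm:main} is sharp in two respects, both of which are already visible for set packing.

\begin{rem}
The logarithm is necessary, by the standard example of graphs of large girth. For $k\ge3$ and $s\ge2$, Erd\H{o}s and Sachs~\cite{ES} constructed a $k$-regular graph of girth greater than $s$ on at most $k^{s+1}$ vertices. Regard each of its vertices and each of its edges as a set of half-edges. The vertices form a packing $\cA$, the edges form a packing of size $k|\cA|/2$, and the optimum $r$ is at most $k^{s+2}$. An improving swap for $\cA$ is a subgraph with more edges than vertices, so it contains a cycle and has size greater than $s$. Thus swaps of size at most $\log_k r-2$ cannot guarantee any ratio below $k/2$.
\end{rem}

\begin{rem}
The constant $(k+1)/3$ cannot be lowered. F\"urer and Yu~\cite{FY} constructed instances of $k$-set packing with $n$ sets in which local search has ratio $(k+1)/3$ even with swaps of size up to the order of $n^{1/5}$. So, as $C\to\infty$, the worst-case ratio of local search with swaps of size $C\log(2r)$ tends to exactly $(k+1)/3$ in arbitrary matroids, just as it does for set packing.
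\end{rem}

\end{document}
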